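\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\usepackage{enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Problem}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{The Optimal Window Guarantee of Minimum Decycling Sets of de Bruijn Graphs Is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{decycling set} is a set of words of length $k$ over $q$ symbols that no infinite sequence avoids. Such sets are used to sketch DNA sequences, and the length of the longest avoiding sequence is the \emph{window guarantee} of the sketch. The minimum size of a decycling set has been known since 1972, but the best guarantee attainable at this size has remained open, with bounds between linear and cubic in $k$. We prove that it is $\Theta(qk^2)$, with absolute constants, for all $q,k\ge2$. The upper bound comes from an explicit construction, and the lower bound holds for every minimum decycling set. We also show that neither classical construction is optimal: for fixed $q$, the guarantee of Mykkeltveit's set is $\Theta(k^3)$, and that of the set of Champarnaud, Hansel and Perrin is exponential in $k$.
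\end{abstract}

\section{Introduction}

Many algorithms in computational biology replace a long sequence by a \emph{sketch}, which records only where the words of a fixed set $\mM$ of length-$k$ words occur. A small set gives a sparse sketch. On the other hand, a region containing no word of $\mM$ is invisible to the algorithm, so such regions should be short. The largest number of consecutive length-$k$ factors of a sequence that can all lie outside $\mM$ is called the \emph{remaining path length}, or window guarantee, of $\mM$~\cite{zheng,marcais}.

Mykkeltveit~\cite{mykkeltveit} proved Golomb's conjecture that the smallest sets with a finite guarantee have exactly one word from each necklace. They are called \emph{minimum decycling sets}. A second construction was given by Champarnaud, Hansel and Perrin~\cite{champarnaud}. Zheng, Kingsford and Mar\c{c}ais~\cite{zheng} showed that the remaining path length of Mykkeltveit's set is between $\Omega(k^2)$ and $O(k^3)$, and asked for the range of this parameter over all minimum decycling sets. Mar\c{c}ais, DeBlasio and Kingsford~\cite{marcais} searched for the sets with the smallest guarantee, and their experiments indicated that Mykkeltveit's set is close to optimal. To our knowledge, no construction with a guarantee of $o(k^3)$ was known, and no superlinear lower bound valid for all minimum decycling sets.

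This paper determines the optimal guarantee up to an absolute constant factor. A related setting appears in the work of Hofmeister, Gruica, Hanania, Bitar and Yaakobi on DNA labeling~\cite{hofmeister}, where a set of words is treated as a set of edges deleted from a de Bruijn graph and the surviving walks are studied as an extremal problem. Our arguments resemble theirs in two respects. Their general construction controls the surviving walks by making the symbols along them monotone; we make a suitably rounded \emph{slope} monotone instead. Their converse bound counts deleted edges and treats walks of a fixed length as single edges, which reduces the problem to dimension one; we do the same with walks of quadratic length. The problem solved here is not considered in~\cite{hofmeister}.

Section~\ref{sec:prelims} states the problem and the main theorem. Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:lower} the matching lower bound. Section~\ref{sec:connections} analyzes the two classical sets. The bounds are compared in Section~\ref{sec:comparison}, and Section~\ref{sec:conclusion} lists the questions that remain.

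\section{Definitions and Preliminaries}\label{sec:prelims}

Let $q,k\ge2$ and $\Sigma_q=\{0,\dots,q-1\}$. The \emph{weight} of a word is the sum of its symbols, and a \emph{factor} is a contiguous subword.

\begin{definition}[de Bruijn graph and necklaces]
The graph $\mB_{q,k-1}$ has vertex set $\Sigma_q^{k-1}$, and each word $(x_1,\dots,x_k)\in\Sigma_q^k$ is an edge from $(x_1,\dots,x_{k-1})$ to $(x_2,\dots,x_k)$. A \emph{necklace} is the set of all rotations of a word in $\Sigma_q^k$.
\end{definition}

\begin{definition}[Remaining path length]
For $\mM\subseteq\Sigma_q^k$, let $\ell(\mM)$ be the supremum of the number of edges in a walk of $\mB_{q,k-1}$ that avoids $\mM$. If $\ell(\mM)$ is finite, then $\mM$ is a \emph{decycling set}. A decycling set of least cardinality is a \emph{minimum decycling set} (MDS).
\end{definition}

Thus the longest word with no factor in $\mM$ has length $\ell(\mM)+k-1$. The necklaces partition the edges into cycles, so a decycling set meets each of them.

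\begin{theorem}[see~\cite{mykkeltveit}]\label{thm:myk}
Every MDS contains exactly one word of each necklace.
\end{theorem}

\begin{problem}[see~\cite{zheng,marcais}]\label{prob}
Find the order of growth of
\[
\lambda(q,k):=\min\{\ell(\mM):\mM\subseteq\Sigma_q^k\text{ is an MDS}\}.
\]
\end{problem}

Our answer follows from Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

\begin{theorem}\label{thm:main}
For all $q,k\ge2$,
\[
\tfrac18\,qk^2-1\le\lambda(q,k)\le6qk^2 .
\]
\end{theorem}

\section{Construction of a Minimum Decycling Set with Short Avoiding Walks}\label{sec:construction}

For $k=2$ the set $\{(x_1,x_2):x_1\ge x_2\}$ is an MDS with $\ell=q-1$. In this section we therefore assume $k\ge3$.

As in~\cite{mykkeltveit}, we give every vertex a sign and delete the edges that lead from a positive to a negative vertex. Our signs come from a partition of the vertices into $O(qk)$ ordered classes. A walk of constant sign will move monotonically through the classes and spend $O(k)$ steps in each. The classes are defined by the extrema of tilted partial sums, which are familiar from the cycle lemma~\cite{dvoretzky} and from Chebyshev approximation by a line.

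\subsection{Slopes and Classes}

For a word $x_1x_2\cdots$ put $F(0)=0$ and $F(j)=x_1+\dots+x_j$. We identify a factor $x_{j+1}\cdots x_{j'}$ with the \emph{window} of \emph{points} $j,\dots,j'$, and we use only windows with between $2$ and $k$ points. A vertex has $k$ points. Define an increasing sequence of slopes by
\[
\alpha_{2r}=\frac rk-\frac1{k^2},\qquad \alpha_{2r+1}=\frac rk+\frac1{k^2},\qquad 0\le r\le(q-1)k .
\]
Since $rk\pm1$ is coprime to $k$, the function $F(j)-\alpha_ij$ takes distinct values on a window $u$. Let $a_i(u)$ and $b_i(u)$ be the points where it is largest and smallest, respectively. Then
\begin{equation}\label{eq:tilt}
a_{i+1}(u)\le a_i(u),\qquad b_i(u)\le b_{i+1}(u).
\end{equation}

\begin{definition}[Class]
A window $u$ is \emph{above} $\alpha_i$ if $b_i(u)<a_i(u)$. Its \emph{class} $\cl(u)$ is the largest $i$ such that $u$ is above $\alpha_i$.
\end{definition}

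The first slope is negative and the last exceeds $q-1$, so $0\le\cl(u)\le2(q-1)k$. By~\eqref{eq:tilt}, $u$ is above $\alpha_i$ exactly when $i\le\cl(u)$.

The even classes record ties. Put $H_r(j)=F(j)-rj/k$, and call the points of a window where $H_r$ is largest its \emph{tops} and those where it is smallest its \emph{bottoms}. The values of $H_r$ are multiples of $1/k$. Hence $a_{2r}$ is the last top, $a_{2r+1}$ the first top, $b_{2r}$ the first bottom, and $b_{2r+1}$ the last bottom.

If $H_r$ is constant on a window, then the window spells a constant word and has class $2r$. Otherwise, list its tops and bottoms from left to right as letters $T$ and $B$, and merge equal neighbors. We call the result the \emph{$r$-pattern}. The class is less than $2r$ for the pattern $TB$, greater than $2r$ for $BT$, and equal to $2r$ for every pattern of length at least $3$. In particular,
\begin{equation}\label{eq:ends}
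\text{a window of class $2r$ never has its only top, or its only bottom, at an end.}
\end{equation}

A vertex is \emph{degenerate} if it is constant, or if it has class $2r$ and an $r$-pattern of length at least $4$. All other vertices are \emph{regular}.

\subsection{Signs and the Construction}

A regular vertex $u$ of class $i$ is
\begin{equation}\label{eq:sign}
\text{\emph{positive} if } b_{i+1}(u)<a_i(u),\qquad\text{\emph{negative} if } a_i(u)<b_{i+1}(u).
\end{equation}
These two points are distinct. Indeed, if both were equal to $p$, then a chord of $F$ from $p$ to a later point would have slope below $\alpha_i$ and above $\alpha_{i+1}$. So $p$ would be the last point, and every chord ending at $p$ would have slope in $(\alpha_i,\alpha_{i+1})$. The last symbol $c$ is one such slope, so all of them would be within $1/k^2$ of $c$ and hence equal to $c$. Then $u$ would be constant.

Constant vertices are declared positive. For the other degenerate vertices we break the ties by repeatedly coarsening a cyclic word, in the spirit of Eastman's construction of comma-free codes~\cite{eastman}.

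\begin{definition}[Rings, gaps and blocks]
A \emph{ring} is a non-constant map $Y:\mathbb Z_{2k}\to\mathbb R$ whose value at each odd position is the mean of $\max Y$ and $\min Y$. Its \emph{tops} and \emph{bottoms} are the positions of these two extreme values. A \emph{run} of a set of positions is a maximal cyclic interval contained in it.

Let $S_0(Y)$ be the set of tops, and call each top a \emph{$0$-block}. At each \emph{level} $m\ge1$, the \emph{$m$-gaps} are the runs of the complement of $S_{m-1}(Y)$. The \emph{$m$-blocks} are the $m$-gaps that spell the best word, and $S_m(Y)$ is their union. This best word is denoted by $\kappa_m(Y)$. Words are compared as follows.
\begin{enumerate}[label=(\roman*)]
\item At odd levels, a word containing the value $\min Y$ is better than a word that does not. Subject to this, longer is better, and then lexicographically smaller is better.
\item At even levels, longer is better, and then lexicographically larger is better.
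\end{enumerate}
\end{definition}

We write $\succ$ for ``better than'' at the level in question, and we only compare rings with the same two extreme values. Every word is better than its proper factors. Raising an entry makes a word worse at odd levels and better at even levels. The following facts come directly from the definition.
\begin{enumerate}[label=(F\arabic*)]
\item For $m\ge2$, an $m$-gap consists alternately of $(m-2)$-blocks and of $(m-1)$-gaps that are not blocks, and it begins and ends with an $(m-2)$-block. Every boundary between $S_m(Y)$ and its complement is next to a top.
\item The number of blocks does not increase with $m$. So for large $m$ every gap is a block, and $S_{m+1}(Y)$ is the complement of $S_m(Y)$.
\end{enumerate}
Call the even levels positive and the odd levels negative. By (F2), each position lies in $S_m(Y)$ for all large $m$ of exactly one sign, and we give the position this sign. We then have two more facts.
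\begin{enumerate}[label=(F\arabic*),start=3]
\item A run of positions of one sign begins and ends with an $m$-block, for every level $m\ge0$ of that sign. All runs of one sign spell the same word.
\item If there is only one $m$-block, then it is exactly the set of positions with the sign of $m$.
\end{enumerate}

Let $u$ be a non-constant vertex of class $2r$, with points $0,\dots,k-1$. The \emph{ring of $u$} is given by $Y(2j)=H_r(j)$, and we give $u$ the sign of position $-1$ in this ring. For regular $u$ this agrees with~\eqref{eq:sign}. In that case the pattern is $TBT$ or $BTB$, so a single $1$-gap contains all the bottoms, and by (F4) this gap is the set of negative positions. Both rules therefore make $TBT$ positive and $BTB$ negative.

\begin{construction}\label{constr}
An edge of weight $w$ from $u$ to $v$ belongs to $\mM_{q,k}$ if and only if at least one of the following holds:
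\begin{enumerate}[label=\Roman*)]
\item the edge is a loop;
\item $u$ is non-constant and degenerate of class $2w$, and position $0$ is the last position of a positive run in the ring of $u$;
\item $u$ is positive and $v$ is negative.
\end{enumerate}
\end{construction}

\begin{example}
For $q=2$ and $k=4$, the positive vertices are $000,001,011,111$, of classes $0,3,5,8$. The negative vertices are $110,101,010,100$, of classes $5,4,4,3$. Condition~II selects $0101$, and
\[
\mM_{2,4}=\{0000,\,0010,\,0101,\,0110,\,1110,\,1111\}.
\]
A longest avoiding word is $1101000111$.
\end{example}

\begin{theorem}\label{thm:upper}
The set $\mM_{q,k}$ is an MDS, and $\ell(\mM_{q,k})<6(q-1)k^2+4k$. In particular, $\lambda(q,k)\le6qk^2$.
\end{theorem}

The proof needs three claims about rings and three about walks.

\subsection{Properties of Rings}

\begin{claim}\label{cl:raise}
Let $Y,Y'$ be rings with the same extreme values that differ only at position $t$, where $Y(t)<Y'(t)$. If $t-1$ or $t+1$ is positive in $Y$, then both are positive in $Y'$.
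\end{claim}
\begin{proof}
The set $W=\{t-1,t,t+1\}$ contains no top of $Y$. By (F1), for each $m$ it lies either inside one run of $S_m(Y)$ or outside $S_m(Y)$. In particular, all of $W$ is positive in $Y$.

Put $Z_m=Y'$ for even $m$ and $Z_m=Y$ for odd $m$, and consider the statement
\[
(E_m):\quad S_m(Z_{m+1})\text{ is $S_m(Z_m)$ with the run containing $t$, if there is one, removed.}
\]
Statement $(E_0)$ is true. Assume $(E_{m-1})$. Then $t$ lies in an $m$-gap $G$ of $Z_m$. The $m$-gaps of $Z_{m+1}$ are those of $Z_m$, spelling the same words, except that $G$ is either cut into proper factors or has its entry at $t$ changed for the worse. In both cases $G$ is replaced by strictly worse gaps. So $(E_m)$ holds unless $G$ is the only $m$-block of $Z_m$.

Suppose this exception first occurs at level $m$. Then $m$ is even, since otherwise $t$ would be negative in $Y$ by (F4). Again by (F4), the set of negative positions of $Y'$ is $S_{m-1}(Y')$. If the exception never occurs, this set is $S_n(Y')$ for any large odd $n$. In either case it equals $S_n(Y')$ for an odd $n$ satisfying $(E_n)$, and so it is disjoint from $W$.
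\end{proof}

\begin{claim}\label{cl:persist}
Let $m\ge1$, and let $Y,Y'$ be rings with the same extreme values and with $\kappa_n(Y)=\kappa_n(Y')$ for $1\le n<m$. If $Y$ and $Y'$ agree on an $m$-gap $G$ of $Y$, then $G$ is contained in an $m$-gap of $Y'$. If moreover $G$ is an $m$-block of $Y$, then $\kappa_m(Y')\succeq\kappa_m(Y)$, and in case of equality $G$ is an $m$-block of $Y'$.
\end{claim}
\begin{proof}
The second assertion follows from the first, because a word is better than its proper factors. We prove the first by induction. For $m=1$, $G$ contains no top of $Y'$. For $m\ge2$, decompose $G$ as in (F1). Its $(m-2)$-blocks are also $(m-2)$-blocks of $Y'$, trivially if $m=2$ and by induction otherwise. Each $(m-1)$-gap in $G$ lies in an $(m-1)$-gap of $Y'$, and it equals that gap because it is flanked by $(m-2)$-blocks. It spells a word worse than $\kappa_{m-1}(Y)=\kappa_{m-1}(Y')$. Hence $G$ is disjoint from $S_{m-1}(Y')$.
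\end{proof}

A \emph{state} is a pair $(Y,p)$ of a ring and an integer \emph{pointer}. Its sign is the sign of $p\bmod2k$ in $Y$. A \emph{sweep} is a finite sequence of states, all with the same extreme values, in which each step either increases the pointer by one or rewrites the entry at the pointer.

\begin{claim}\label{cl:sweep}
If all states of a sweep have the same sign, then the pointer advances by less than $2k$ in total.
\end{claim}
\begin{proof}
Call a level \emph{own} if it has the sign of the sweep, and \emph{opposite} otherwise. Start with the set of all states of the sweep. For $m=1,2,\dots$ in turn, keep only those remaining states whose $\kappa_m$ is worst if $m$ is own, and best if $m$ is opposite. Let $(X,p_0)$ be a state that is never discarded. We show that the pointer never leaves the run of equally signed positions of $X$ that contains $p_0$. The argument is symmetric under reversing both time and the ring, so we treat only later states.

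Let $I\subseteq(p_0,p_0+2k)$ be the next run of $X$, which has the opposite sign, and let $e$ be its first position. Suppose that the pointer reaches $e$. From now on we consider only the states from $(X,p_0)$ up to the first one with pointer $e$. All of their rings agree with $X$ on $I$.

For such a ring $Y$, let $\delta(Y)$ be the least $m\ge1$ with $\kappa_m(Y)\ne\kappa_m(X)$, or $\infty$ if there is none. By (F3), $I$ begins with an $m$-block of $X$ for every opposite level $m$. If $\delta(Y)=m$ were opposite, Claim~\ref{cl:persist} would give $\kappa_m(Y)\succ\kappa_m(X)$, contrary to the choice of $X$. Using that choice once more, we obtain
\begin{equation}\label{eq:own}
\delta(Y)=m<\infty\quad\Longrightarrow\quad m\text{ is own and }\kappa_m(Y)\succ\kappa_m(X).
\end{equation}

Call a state $(Y,p)$ \emph{bad} if $m=\delta(Y)$ is finite and $p\in S_{m-1}(Y)$. Consider the state $(Y,e)$. By Claim~\ref{cl:persist}, $e\in S_n(Y)$ for every opposite level $n<\delta(Y)$; for $n=0$ this is trivial. If $\delta(Y)$ were infinite, this state would have the opposite sign. So it is bad, by~\eqref{eq:own}.

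Let $(Y,p)$ be the first bad state, and put $m=\delta(Y)$. The position $p$ has the sign of $m$ but does not lie in $S_m(Y)$. By (F4), $Y$ has at least two $m$-blocks, which we regard as subintervals of $(p-2k,p)$. By~\eqref{eq:own} and Claim~\ref{cl:persist}, each of them contains a position where $Y$ differs from $X$, and therefore meets $[p_0,p)$. Let $J$ be the leftmost $m$-block, let $K$ be the $(m-1)$-block directly after it, and let $p'$ be the last position of $K$. Since another $m$-block follows, $p_0<p'<p$.

Let $(Y',p')$ be the last state with pointer $p'$. The rings $Y'$ and $Y$ agree on $(p-2k,p']$, which contains $J$ and $K$. There are two cases.
\begin{itemize}
\item Suppose $n=\delta(Y')<m$. Both $n$ and $m$ are own, so by (F1) the block $K$ ends with an $(n-1)$-block of $Y$. By Claim~\ref{cl:persist} this is an $(n-1)$-block of $Y'$, so $(Y',p')$ is bad.
\item Suppose $\delta(Y')\ge m$. By Claim~\ref{cl:persist}, $K$ is an $(m-1)$-block of $Y'$. The same claim applied to $J$ gives $\kappa_m(Y')\succeq\kappa_m(Y)\succ\kappa_m(X)$. Hence $\delta(Y')=m$, and $(Y',p')$ is bad.
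\end{itemize}
Both cases contradict the choice of $(Y,p)$.
\end{proof}

\subsection{Properties of Walks}

Consider an edge of weight $w$ from $u$ to $v$. We number the points so that $u$ is the window $0,\dots,k-1$ and $v$ is the window $1,\dots,k$. Let $z$ be their common window $1,\dots,k-1$. For $i\le2w$, the function $F(j)-\alpha_ij$ is larger at $k$ than at $0$. Hence
\begin{equation}\label{eq:up}
a_i(v)\in\{a_i(u),k\},\qquad b_i(v)=b_i(u)\ \text{ unless } b_i(u)=0\qquad(i\le2w).
\end{equation}
We also use \emph{complementation}, which replaces each symbol $c$ by $q-1-c$. It reverses the order of the slopes and of the classes, exchanges the roles of $a$ and $b$, and flips the signs in~\eqref{eq:sign}.

Suppose that $u$ and $v$ both have class $2r$. By~\eqref{eq:ends}, $H_r$ has the same extreme values on $u$, $z$ and $v$. So either the edge is a loop, or both vertices are non-constant. In the latter case let $Y$ be the ring of $u$, and obtain $Y'$ from it by adding $w-r$ at position $0$. Up to a rotation and an additive constant, $Y'$ is the ring of $v$. The edge thus gives a sweep
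\begin{equation}\label{eq:sweep}
(Y,t-1),\quad(Y,t),\quad(Y',t),\quad(Y',t+1)
\end{equation}
with $t=0$, whose first state has the sign of $u$ and whose last state has the sign of $v$. Along a walk inside class $2r$ these sweeps concatenate, with $t=0,2,4,\dots$

\begin{claim}\label{cl:class}
If $u$ is positive then $\cl(u)\le\cl(z)$, and if $v$ is positive then $\cl(z)\le\cl(v)$. For negative vertices the respective inequalities are reversed.
\end{claim}
\begin{proof}
Removing an end point from a degenerate vertex of class $2r$ leaves either a window on which $H_r$ is constant or an $r$-pattern of length at least $3$. In both cases the class is unchanged.

Let $u$ be regular and positive of class $i$. Then $a_{i+1}(u)<b_{i+1}(u)<a_i(u)$, so the last two of these points lie in $z$. Hence $b_i(z)\le b_{i+1}(z)<a_i(z)$, and $z$ is above $\alpha_i$. Let $v$ be regular and positive of class $j$. Then $a_{j+1}(v)<b_{j+1}(v)<a_j(v)$, so the first two of these points lie in $z$, and $z$ is not above $\alpha_{j+1}$. Regular negative vertices are handled by complementation.
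\end{proof}

\begin{claim}\label{cl:direction}
If $u$ and $v$ both have class less than $2w$, then the edge does not lead from a positive to a negative vertex. If both have class greater than $2w$, then it does not lead from a negative to a positive vertex.
\end{claim}
\begin{proof}
Let $i=\cl(u)$ and $j=\cl(v)$ be less than $2w$, and suppose that $u$ is positive and $v$ is negative. Claim~\ref{cl:class} gives $\cl(z)\ge\max(i,j)$. Each of the following cases leads to a contradiction.
\begin{itemize}
\item Let $j>i$. Then $z$ is above $\alpha_j$ and $u$ is not, which forces $a_j(u)=0$. By~\eqref{eq:tilt} and~\eqref{eq:up}, $a_{j+1}(u)=0$ and $a_{j+1}(v)=k$. So $v$ is above $\alpha_{j+1}$.
\item Let $j<i$. Then $z$ is above $\alpha_i$ and $v$ is not, which forces $b_i(v)=k$. By~\eqref{eq:tilt} and~\eqref{eq:up}, $b_{i+1}(v)=k$ and $b_{i+1}(u)=0$. So $u$ is above $\alpha_{i+1}$.
\item Let $i=j$ be odd. Both vertices are regular, and $b_{i+1}(u)\ne0$. By~\eqref{eq:up}, $b_{i+1}(v)=b_{i+1}(u)<a_i(u)\le a_i(v)$. So $v$ is positive.
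\item Let $i=j=2r$. Since $w>r$, we have $Y(t)<Y'(t)$ in~\eqref{eq:sweep}. So $v$ is positive by Claim~\ref{cl:raise}.
\end{itemize}
For the second assertion, the first three cases follow by complementation. In the fourth, $Y'(t)<Y(t)$, so by Claim~\ref{cl:raise} the vertex $u$ is positive whenever $v$ is.
\end{proof}

\begin{claim}\label{cl:time}
Consider a walk avoiding $\mM_{q,k}$ whose vertices all have the same class and the same sign. It has at most $k$ vertices if the class is odd or the sign is positive, and at most $3k$ vertices otherwise.
\end{claim}
\begin{proof}
Let the class $i$ be odd. On an edge between positive vertices we have $b_{i+1}(u)\ne0$ and $b_{i+1}(v)\ne k$, so both points equal $b_{i+1}(z)$. Thus all windows of the walk share a point, and there are at most $k$ of them. For negative vertices the same holds with $a_i$.

Let the class be $2r$, and let the walk have $L\ge1$ edges. It has no loop, so it gives a sweep in which the pointer advances by $2L$. By (F3), positive runs begin and end with tops, so both neighbors of a positive odd position are positive. If the walk is positive, then the whole sweep is positive, and $L<k$ by Claim~\ref{cl:sweep}.

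Now let the walk be negative, and suppose that the state $(Y,t)$ in~\eqref{eq:sweep} is positive for some edge. We show that this edge is one of the last $k$. By (F3), $t$ is a top of $Y$ and some $1$-block $G=(s,t)$ of $Y$ ends at $t-1$, where $s$ is a top.

First, $Y'\neq Y$. Otherwise the edge has weight $r$, and $\{t\}$ is a whole positive run. If $u$ is degenerate, the edge then satisfies Condition~II. If $u$ is regular, its unique positive run contains all tops, so $t$ is the only top, contrary to~\eqref{eq:ends}. Hence $Y'(t)<Y(t)$. Also $s>t-2k$, because $t$ is not the only top of $Y$.

Suppose that the walk has at least $k$ edges from this one on. Some position in $(t,s+2k)$ must be a top when the pointer leaves it. If not, the vertex with pointer $s+2k-1$ would have its only top at its first point, contrary to~\eqref{eq:ends}. Let $t'$ be the first such position, and let $Y''$ be the ring when the pointer is at $t'+1$. Its $1$-gap $(s,t')$ properly contains $G$, whose entries are unchanged. Its other $1$-gaps lie in $(t',s+2k)$, where $Y''$ agrees with $Y$, so they are factors of $1$-gaps of $Y$ and are no better than $G$. Thus $(s,t')$ is the only $1$-block of $Y''$. By (F4), position $t'+1$ is positive, which is a contradiction.

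By the mirror argument, $(Y',t)$ can be positive only for one of the first $k$ edges. Removing the first $k$ and the last $k$ edges therefore leaves a negative sweep, if anything remains. Claim~\ref{cl:sweep} gives $L<3k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Condition~III, an avoiding walk consists of negative vertices followed by positive vertices. By Claim~\ref{cl:class}, the class is non-increasing in the first part and non-decreasing in the second. There are $n=(q-1)k$ odd classes and $n+1$ even classes. By Claim~\ref{cl:time}, the number of vertices in the walk is at most
\[
kn+3k(n+1)+k(2n+1)=6(q-1)k^2+4k .
\]

It remains to show that each necklace contains at most one word of $\mM_{q,k}$. This is clear for a constant necklace. For any other necklace, of weight $w$, the function $H_w$ of the periodic extension is $k$-periodic and non-constant. We read its tops and bottoms cyclically.

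Suppose that they form at least four alternating groups. Then every vertex of the necklace is degenerate of class $2w$, and all of their rings are rotations of one ring. An edge satisfying Condition~III also satisfies Condition~II, because positive runs end at even positions. By (F3), a rotation taking one positive run to another preserves the ring, and hence the symbols $x_j=H_w(j)-H_w(j-1)+w/k$. So all edges satisfying Condition~II are the same word.

Otherwise there is one group of tops and one group of bottoms, and only Condition~III can apply. Around the necklace, the vertices form four consecutive stretches with $w$-patterns $TB$, $TBT$, $BT$ and $BTB$, of which the second and fourth may be empty. The second stretch is positive and the fourth is negative. By Claim~\ref{cl:direction}, the first consists of negative vertices followed by positive ones, and the third of positive vertices followed by negative ones. Hence at most one edge leads from a positive to a negative vertex.
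\end{proof}

\section{A Lower Bound on $\lambda(q,k)$}\label{sec:lower}

In an argument resembling that of~\cite[Section~IV]{hofmeister}, we count deleted edges and reduce the problem to a complete graph. Here the complete graph is on the $q$ constant vertices, and its edges stand for the following walks.

\begin{lemma}\label{lem:walks}
Let $k=r+s$ with coprime $r,s\ge1$. For all distinct $c,d\in\Sigma_q$ there is a walk $W_{cd}$ with $rs$ edges from $c^{k-1}$ to $d^{k-1}$ such that the closed walk $W_{cd}W_{dc}$ meets every MDS exactly once.
\end{lemma}
\begin{proof}
Rename the two symbols $0$ and $1$, and let $\mM$ be an MDS. For a binary word $(x_0,\dots,x_{k-1})$, an \emph{$r$-jump} is a pair $(j,j+r)$ with $0\le j<s$ and $x_j\ne x_{j+r}$. An \emph{$s$-jump} is a pair $(j,j+s)$ with $0\le j<r$ and $x_j\ne x_{j+s}$. The $k$ candidate pairs are the edges of the cycle $j\mapsto j+r$ on $\mathbb Z_k$. So a word has exactly two jumps if and only if its ones form a nonempty proper arc of this cycle. These words make up $k-1$ necklaces, one for each length of the arc. By Theorem~\ref{thm:myk}, exactly $k-1$ of them lie in $\mM$.

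A word with two $s$-jumps and no $r$-jump has period $r$, and the ones in its period form a nonempty proper arc of the cycle $j\mapsto j+s$ on $\mathbb Z_r$. Conversely, every such arc gives such a word. These words therefore form $r-1$ edge-disjoint closed walks, each of which meets $\mM$. Likewise, at least $s-1$ words of $\mM$ have two $r$-jumps and no $s$-jump. Since $(k-1)-(r-1)-(s-1)=1$, at most one word of $\mM$ has exactly one jump of each kind.

For $t\in\mathbb Z$, let $\sigma_t=1$ if $t$ lies in the numerical semigroup $\{ir+js:i,j\ge0\}$, and let $\sigma_t=0$ otherwise. It is classical that the least elements of this semigroup in the residue classes modulo $r$ are $0,s,\dots,(r-1)s$. Thus $\sigma_t\ne\sigma_{t-r}$ exactly for these $t$, and $\sigma_t=1$ for all $t>rs-k$. Similarly, $\sigma_t\ne\sigma_{t-s}$ exactly for $t=0,r,\dots,(s-1)r$.

Let $W_{01}$ consist of the edges $(\sigma_{n-k+1},\dots,\sigma_n)$ for $0\le n<rs$. It leads from $0^{k-1}$ to $1^{k-1}$. The edge with index $n$ has exactly one $r$-jump, ending at $t=s\lfloor n/s\rfloor$, and exactly one $s$-jump, ending at $t=r\lfloor n/r\rfloor$. Their locations in the word determine $n$ modulo $s$ and modulo $r$, so these edges are distinct. Let $W_{10}$ be obtained by exchanging $0$ and $1$. Its jumps go from $1$ to $0$, whereas those of $W_{01}$ go from $0$ to $1$. Hence $W_{01}W_{10}$ consists of $2rs$ distinct words with one jump of each kind. It meets $\mM$ at most once, and being closed it meets $\mM$ at least once.
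\end{proof}

\begin{example}
For $k=5$ and $(r,s)=(2,3)$, the walk $W_{01}$ spells $0000101111$. The closed walk $W_{01}W_{10}$ has $12$ edges, so every MDS leaves a walk with $11$ edges.
\end{example}

\begin{theorem}\label{thm:lower}
If $k=r+s$ with coprime $r,s\ge1$, then $\lambda(q,k)\ge qrs-1$. In particular, $\lambda(q,k)\ge qk^2/8-1$.
\end{theorem}
\begin{proof}
Let $\mM$ be an MDS, and write $c\to d$ if $W_{cd}$ avoids $\mM$. By Lemma~\ref{lem:walks}, this defines a tournament on $\Sigma_q$. It is acyclic because $\mM$ is decycling, so the symbols can be ordered with $c_i\to c_j$ for all $i<j$. The closed walk $W_{c_1c_2}\cdots W_{c_{q-1}c_q}W_{c_qc_1}$ has $qrs$ edges and meets $\mM$ exactly once. Deleting that edge gives the first bound.

For the second bound, take $r=1$ if $k=2$, $r=(k-1)/2$ if $k$ is odd, $r=k/2-1$ if $4$ divides $k$, and $r=k/2-2$ otherwise. In each case $r$ is coprime to $s=k-r$, and $rs\ge k^2/8$.
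\end{proof}

\section{Connections to the Classical Minimum Decycling Sets}\label{sec:connections}

\subsection{The Mykkeltveit Set}

Let $\theta=2\pi/k$, and put $y(u)=\sum_{j=1}^{k-1}u_j\sin(j\theta)$ for a vertex $u$. Mykkeltveit's set $\mathcal V_{q,k}$ takes from each necklace an edge at which $y$ crosses zero in a prescribed direction, or an arbitrary edge if $y$ vanishes on the necklace~\cite{mykkeltveit,zheng}. Whatever convention is used for zeros, $y$ is never strictly negative at both ends of a chosen edge. For fixed $q$, \cite[Theorem~3]{zheng} states that $\ell(\mathcal V_{q,k})$ is $\Omega(k^2)$ and $O(k^3)$. We close this gap by rounding a slowly increasing real sequence with a second-order sigma-delta quantizer of the kind introduced by G\"unt\"urk~\cite{gunturk}.

\begin{theorem}\label{thm:V}
For $k\ge4$ we have $\ell(\mathcal V_{q,k})\ge(q-\frac32)k^3/400-k$. Hence $\ell(\mathcal V_{q,k})=\Theta(k^3)$ for fixed $q$.
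\end{theorem}
\begin{proof}
Let $\varepsilon=400/k^3$ and $f_t=\frac14+\varepsilon t$ for the integers $0\le t\le(q-\frac32)/\varepsilon$. Put $e_t=0$ for $t<0$. Recursively, let $x_t\in\Sigma_q$ be a symbol nearest to
\[
g_t=f_t+\tfrac54e_{t-1}-\tfrac14e_{t-5},
\]
and let $e_t=g_t-x_t$. By induction, $-\frac12\le g_t\le q-\frac12$ and $|e_t|\le\frac12$. With $h_t=(4e_t+3e_{t-1}+2e_{t-2}+e_{t-3})/4$ we get
\[
f_t-x_t=h_t-2h_{t-1}+h_{t-2},\qquad|h_t|\le\tfrac54 .
\]
On any $k-1$ consecutive terms of $f$, the linear form $y$ has the value
\[
\varepsilon\sum_{j=1}^{k-1}j\sin(j\theta)=-\frac{\varepsilon k}2\cot\frac\pi k\le-\frac{\varepsilon k^2}8=-\frac{50}k .
\]
Extend the sequence $\sin(j\theta)$, $0\le j\le k$, by zeros. Its first differences have absolute value at most $\theta$. They jump up from zero, decrease, increase, and jump back to zero, so their total variation is at most $6\theta$. Summing by parts twice shows that replacing $f$ by $x$ changes $y$ by at most $\frac54\cdot6\theta=15\pi/k<50/k$. Thus $y$ is negative at every vertex of the walk spelled by $x$, and this walk avoids $\mathcal V_{q,k}$.
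\end{proof}

\subsection{The Champarnaud--Hansel--Perrin Set}

A \emph{Lyndon word} is a word that is lexicographically smaller than each of its nonempty proper suffixes. The set $\mathcal C_{q,k}$ of~\cite{champarnaud} is defined as follows. Write the least word of each necklace as $v^iu$, where $v$ is a Lyndon word, $i\ge1$, $|u|<|v|$, and $v$ is as short as possible. Then select the rotation $uv^i$. In particular, every selected word contains a power of a Lyndon word, and this power has length greater than $k/2$.

\begin{theorem}\label{thm:C}
We have $\ell(\mathcal C_{q,k})\ge q^{\lfloor k/2\rfloor}-k+1$.
\end{theorem}
\begin{proof}
Concatenate in decreasing order all Lyndon words whose length divides $n=\lfloor k/2\rfloor$, and call them the pieces. The result has length $q^n$. It suffices to show that a factor $v^i$, with $v$ a Lyndon word, always lies within one piece.

Suppose that a copy of $v$ meets two pieces. Then it begins with a nonempty suffix $s$ of a piece $A$ and ends with a nonempty prefix $p$ of a later piece $A'$. This gives $v>s\ge A>A'\ge p>v$, which is impossible. If instead two consecutive copies lie in adjacent pieces $A$ and $A'$, then $v\ge A>A'\ge v$, which is also impossible.
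\end{proof}

\section{Comparison of the Bounds}\label{sec:comparison}

Table~\ref{tab} collects the results for a fixed alphabet. The linear lower bound in its first row is the elementary one given by a single aperiodic necklace. Mykkeltveit's set misses the optimum by a factor of order $k$. It is nevertheless near the low end of the whole range, in agreement with the experiments in~\cite{marcais}, because that range extends to exponential values.

\begin{table}[h]
\centering
\caption{Remaining path lengths of minimum decycling sets for fixed $q$.}
\label{tab}
\begin{tabular}{lll}
\toprule
 & Earlier bounds & This paper\\
\midrule
Best MDS & $\Omega(k)$; $O(k^3)$~\cite{zheng} & $\Theta(k^2)$ (Theorem~\ref{thm:main})\\
Mykkeltveit & $\Omega(k^2)$ and $O(k^3)$~\cite{zheng} & $\Theta(k^3)$ (Theorem~\ref{thm:V})\\
Champarnaud--Hansel--Perrin & computed for small $k$~\cite{marcais} & $\Omega(q^{k/2})$ (Theorem~\ref{thm:C})\\
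\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We solved Problem~\ref{prob}: the best window guarantee of a minimum decycling set is $\Theta(qk^2)$, uniformly in $q$ and $k$, and Construction~\ref{constr} attains this order. For fixed $q$, the guarantees of minimum decycling sets range from quadratic to exponential in $k$.

We did not determine the leading constant. Theorems~\ref{thm:upper} and~\ref{thm:lower} place $\lambda(q,k)/k^2$ between $q/4-o(1)$ and $6(q-1)+o(1)$ as $k\to\infty$. It is also open whether some minimum decycling set has a remaining path length substantially larger than $q^{k/2}$.

\end{document}
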